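\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\partial}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Ker}{\operatorname{Ker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Classification of Lefschetz bifibrations]{Classification and symplectic realization of Lefschetz bifibrations on 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayano constructed a Lefschetz bifibration on a closed $6$-manifold from a compatible pair of braid and fiber monodromies, and gave a sufficient condition for the total space to be symplectic.
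We determine exactly which compatible pairs come from bifibrations with symplectic fibers, for every type of fiber.
We also prove a uniqueness theorem.
Unless the fiber is a torus without marked points, bifibrations are classified up to deformation by compatible pairs together with one binary choice at each node whose two vanishing cycles are isotopic.
The choices that give symplectic bifibrations are the chambers of a hyperplane arrangement computed from the pair.
These choices cannot be omitted: there are two projective threefolds with the same compatible pair and non-isomorphic cohomology rings.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration of genus at least two on a closed $4$-manifold is determined by the Hurwitz equivalence class of its monodromy factorization \cite{Kas,Mat}, and its total space carries a canonical deformation class of symplectic forms \cite{GS}.
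Building on his work with Katzarkov \cite{AK}, Auroux \cite{A} attached similar data to a symplectic $6$-manifold by mapping it to $\PP^2$.
These data are a relation in a braid group and a representation in a mapping class group, subject to a compatibility condition.

Hayano \cite{H} proved that such a \emph{compatible pair} is the monodromy of a Lefschetz bifibration $F:X\to\mathbb F_m$, provided the fiber is not an annulus.
He showed that $X$ is symplectic if the critical value curve has no node whose two vanishing cycles are isotopic.
We call such nodes \emph{parallel}.
Three questions remain after \cite{H}; the last two are raised there.

\begin{enumerate}[(I)]
\item Which compatible pairs come from bifibrations with symplectic fibers?
\item To what extent does the pair determine the bifibration?
\item Can the cup product of $X$ be recovered from the pair?
\end{enumerate}

We begin with (II).
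At a parallel node, the two vanishing cycles can be placed side by side in two ways, and the monodromies do not record which one occurs.
We call this choice a \emph{marking}.
We prove that it is the only missing information: unless the fiber is a closed torus, every marked pair is realized by a bifibration, which is unique up to isomorphism and deformation (Theorem~\ref{thm:class}).
In particular, the manifolds shown to be symplectic in \cite{H} with such fibers depend only on their pairs.

For (I), a marking orients a matching sphere in the $4$-dimensional fiber $W$ for each parallel node.
We show that the bifibration is symplectic exactly when these spheres satisfy no positive linear relation modulo the matching spheres of the branch points.
Hence a pair has a symplectic realization exactly when none of these spheres is zero modulo the latter (Theorem~\ref{thm:symp}).
For closed tori the answer is different, and is given by characters of a lattice (Theorem~\ref{thm:torus}).
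Together these results answer (I) for all compatible pairs.

The answer to (III) is negative, even for projective threefolds (Theorem~\ref{thm:ring}).
Changing a marking is a flop, which alters the cubic form on $H^2(X)$ but not the Chern number $c_1^3$ (Proposition~\ref{prop:cube}).

Several ingredients come from earlier work.
Our existence proofs start from Hayano's theorem.
Auroux \cite{A} asserted a reconstruction statement for the maps to $\PP^2$ that he obtained, without proof (see \cite[\S1]{H}).
The comparison of critical value curves in Step 2 of Section~\ref{sec:unique} is a version of a theorem of Kharlamov and Kulikov \cite{KK}.
The symplectic forms come from the Thurston--Gompf construction \cite{G}.
The relation between homology classes of spheres and symplectic small resolutions is modeled on Smith--Thomas--Yau \cite{STY}.
The twisting used for tori is a smooth version of the Tate--Shafarevich twist; compare \cite{DG,FL}.

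Our results have three limitations.
For closed tori we settle existence but do not classify the realizations.
We do not obstruct symplectic forms that fail to be positive on the fibers.
We show that $c_1^3$ is a function of the pair when the fiber is not a closed torus, but we give no formula for it.

Section~\ref{sec:def} contains the definitions and the main statements.
Uniqueness is proved in Section~\ref{sec:unique} and existence in Section~\ref{sec:exist}.
Section~\ref{sec:symp} treats symplectic structures, and Section~\ref{sec:ex} treats cup products and examples.

\subsection*{Conventions and notations}

Manifolds are smooth and oriented, and charts and diffeomorphisms preserve orientation unless stated otherwise.
We write $\Sigma=\Sigma_g^b$ for the compact surface of genus $g$ with $b$ boundary components, $\delta_1,\dots,\delta_b$ for its boundary-parallel curves, and $\mathcal M_\Pa(\Sigma)$ for its mapping class group relative to the boundary.
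As in \cite{H}, products of mapping classes act from left to right.
We use two standard facts repeatedly.

\begin{enumerate}[(F1)]
\item Let a compact surface, possibly with marked points, have non-empty boundary or genus at least two.
Then each component of the group of diffeomorphisms that are the identity near the boundary is weakly contractible \cite{Sm,EE,ES}.
\item If the fibers of a bundle are weakly contractible spaces of diffeomorphisms, then a smooth section given near a closed subset of the base extends to a global smooth section, unchanged near that subset.
\end{enumerate}

\section{Bifibration structures and marked monodromies}\label{sec:def}

\subsection{Lefschetz bifibrations}

Let $Z=\mathbb F_m$ be the Hirzebruch surface, $\rho:Z\to\PP^1$ its ruling, and $S$ its section of square $-m$.
A complex chart $(q,w)$ of $Z$, not necessarily holomorphic, is \emph{fibered} if $q$ is pulled back from a chart of $\PP^1$.

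\begin{definition}\label{def:bif}
A \emph{Lefschetz bifibration} of type $(g,b)$ is a smooth map $F:X\to Z$ from a closed $6$-manifold, with connected regular fibers of genus $g$ and disjoint sections $\mathcal S_1,\dots,\mathcal S_b$, satisfying the following conditions.
\begin{enumerate}[(1)]
\item Near each critical point, in a complex chart $(z,x,y)$ of $X$ and a fibered chart of $Z$, the map $F$ is
\[
(z,\,xy),\qquad (z,\,x^3+zx+y^2),\qquad\text{or}\qquad (z^2+xy,\,z).
\]
The point is called a \emph{fold}, a \emph{cusp}, or a \emph{branch point}, respectively.
\item The curve $D=F(\Crit F)$ misses $S$.
The map $\Crit F\to D$ is injective except over finitely many \emph{nodes}.
Over a node there are two folds, and in some fibered chart $D$ is $\{w=\pm q\}$ or $\{w=\pm\bar q\}$.
\item The nodes and the images of the cusps and branch points lie in distinct fibers of $\rho$.
We call them the \emph{special points}, and their images in $\PP^1$ the \emph{special values}.
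\item The normal bundle of $\mathcal S_k$ has Euler number $0$ over $S$.
We write $-a_k$ for its Euler number over a fiber of $\rho$.
\end{enumerate}
\end{definition}

These are the bifibrations of \cite[Definition 2.3 and Theorem 2.7]{H}, after a change of coordinates; at a fold we use $\rho\circ F$ as the coordinate $z$.
We assume $D\ne\emptyset$, and that no vanishing cycle bounds a disk missing the sections.

An \emph{isomorphism} from $F$ to $F'$ is a pair of diffeomorphisms $\Phi:X\to X'$ and $\Psi:Z\to Z$ with $F'\circ\Phi=\Psi\circ F$, such that $\Phi(\mathcal S_k)=\mathcal S_k'$, $\Psi(S)=S$, and $\Psi$ covers a diffeomorphism of $\PP^1$.
A \emph{deformation} is a smooth one-parameter family of bifibrations in which the charts above can locally be chosen smoothly in the parameter.
Two bifibrations are \emph{equivalent} if they are related by isomorphisms and deformations.
Their total spaces are then diffeomorphic.

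\subsection{Compatible pairs and markings}

We recall the monodromies from \cite[\S2.2]{H}.
Choose a non-special value $q_0$ and a Hurwitz system of paths $\gamma_1,\dots,\gamma_n$ from $q_0$ to the special values.
Identify the complement of a tubular neighborhood of $S$ in $\rho^{-1}(q_0)$ with $D^2$.
It meets $D$ in a set $R$ of $d\geq1$ points.
For $r\in Z\setminus D$, let $\Sigma_r$ be the fiber $F^{-1}(r)$ with tubular neighborhoods of the sections removed.
Identify $\Sigma_{r_0}$ with $\Sigma$ for a point $r_0\in\Pa D^2$.
We take all identifications to be isometric on boundary circles, and call these choices \emph{reference data}.

Put $W=(\rho\circ F)^{-1}(q_0)$.
The Lefschetz fibration $W\to\rho^{-1}(q_0)$ has a monodromy representation $\theta$ over $D^2$.
Along $\gamma_i$, two points of $R$ collide along a \emph{vanishing arc} $\mu_i$.
The braid monodromy around $\gamma_i$ is a power $\tau_{\mu_i}^{\epsilon_i}$ of the half twist.
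Here $\epsilon_i=1$, $\pm2$, $3$ for a branch point, a node, and a cusp, respectively.

\begin{definition}
A \emph{compatible pair} consists of a homomorphism $\theta:\pi_1(D^2\setminus R,r_0)\to\mathcal M_\Pa(\Sigma)$ and a relation $\tau_{\mu_1}^{\epsilon_1}\cdots\tau_{\mu_n}^{\epsilon_n}=t_\Pa^m$ in the braid group of $(D^2,R)$, where $t_\Pa$ is the full twist and $\epsilon_i\in\{1,\pm2,3\}$.
We require the following.
\begin{itemize}
\item The map $\theta$ sends meridians to non-trivial right-handed Dehn twists, and $\Pa D^2$ to $t_{\delta_1}^{a_1}\cdots t_{\delta_b}^{a_b}$.
\item Let $c_i^1,c_i^2$ be the vanishing cycles of the two halves of $\mu_i$, in the fiber over its midpoint.
Up to isotopy, they coincide if $\epsilon_i=1$, are disjoint if $\epsilon_i=\pm2$, and meet once transversely if $\epsilon_i=3$.
\end{itemize}
The integers $m,a_1,\dots,a_b$ are part of the data.
\end{definition}

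Since $d\ge1$, the types $(0,0)$ and $(0,1)$ do not occur.
The monodromies of a bifibration form a compatible pair, which the bifibration is said to \emph{realize}.

\begin{theorem}[{Hayano \cite[Theorem 2.7]{H}}]\label{thm:hayano}
Every compatible pair with $(g,b)\neq(0,2)$ is realized by a Lefschetz bifibration.
\end{theorem}

Let $P$ be the set of parallel nodes, that is, of indices $i$ such that $\epsilon_i=\pm2$ and $c_i^1$ is isotopic to $c_i^2$.

\begin{definition}
Suppose $(g,b)\ne(1,0)$.
A \emph{marking} assigns to each $i\in P$ an isotopy class of ordered pairs of disjoint curves representing $(c_i^1,c_i^2)$.
\end{definition}

Two such curves bound a unique annulus, and an oriented vanishing cycle is not isotopic to its reverse.
So there are exactly two choices for each $i\in P$: the second curve lies on one side of the first or on the other.
A bifibration determines a marking.
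Near a node, the two vanishing cycles lie in disjoint coordinate balls, and we transport this ordered pair along $\gamma_i$.
The annulus between them collapses to a sphere $E_i$, which is a component of the fiber over the node.

Suppose $\epsilon_i=1$ or $i\in P$.
The two thimbles over the halves of $\mu_i$ and the annulus between their boundaries form the \emph{matching sphere} $L_i\subset W$.
We orient it so that the annulus has the orientation of the fiber.
Reversing the marking at $i$ changes the sign of $[L_i]$.
For $i\in P$, the thimbles shrink to points along $\gamma_i$, so $[L_i]=[E_i]$ in $H_2(X)$.
For $\epsilon_i=1$, the local model shows that $L_i$ is the vanishing sphere of the Lefschetz fibration $\rho\circ F$.
The group $H_2(W)$ and the classes $[L_i]$ are obtained from the marked pair by the Picard--Lefschetz formula, as in \cite[\S7]{H}.

Two marked pairs are \emph{Hurwitz equivalent} if they are related by the following moves and their inverses.
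The first applies diffeomorphisms of $(D^2,R)$ and of $\Sigma$, fixing the boundaries, to all the data.
The second replaces $(\mu_i,\epsilon_i),(\mu_{i+1},\epsilon_{i+1})$ by $(\mu_{i+1},\epsilon_{i+1}),(\beta(\mu_i),\epsilon_i)$, where $\beta=\tau_{\mu_{i+1}}^{\epsilon_{i+1}}$.
In the second move, the marking of $\mu_i$ is transported to $r_0$ along a path, and then back along the image of that path under $\beta$.
This is well defined because $\beta$ preserves $\theta$.

\subsection{Main theorems}

\begin{theorem}\label{thm:class}
Suppose $(g,b)\neq(1,0)$.
\begin{enumerate}[(1)]
\item Every marked compatible pair is realized by a Lefschetz bifibration.
\item Two bifibrations realizing the same marked pair are equivalent.
\item Taking monodromies is a bijection from equivalence classes of Lefschetz bifibrations to Hurwitz equivalence classes of marked compatible pairs.
\end{enumerate}
\end{theorem}

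We call $F$ \emph{symplectic} if $X$ has a symplectic form that is positive on $\Ker dF$ at every regular point.
Put
\[
\mathcal H=H_2(W;\R)\big/\langle [L_j]\mid \epsilon_j=1\rangle,
\]
and let $\ell_i\in\mathcal H$ be the class of $L_i$ for $i\in P$.

\begin{theorem}\label{thm:symp}
Suppose $(g,b)\neq(1,0)$.
\begin{enumerate}[(1)]
\item A bifibration is symplectic if and only if no non-trivial linear combination of the $\ell_i$ with non-negative coefficients is zero.
In that case $X$ has a canonical deformation class of symplectic forms, which depends only on the marked pair.
\item A compatible pair has a symplectic realization if and only if $\ell_i\neq0$ for all $i\in P$.
The markings with symplectic realizations then correspond bijectively to the chambers of the hyperplane arrangement $\{u\mid u(\ell_i)=0\}_{i\in P}$ in $\mathcal H^*$.
\end{enumerate}
\end{theorem}

The case $P=\emptyset$ recovers the sufficient condition of \cite[Proposition 5.2]{H}.

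Now let $(g,b)=(1,0)$, so that every node is parallel.
Let $[\Sigma]\in H_2(W;\Z)$ be the fiber class, and put $\Lambda=[\Sigma]^\perp/\Z[\Sigma]$.
For $\epsilon_i\ne3$, the matching sphere defines a class $\ell_i\in\Lambda$ up to sign.
The lattice $\Lambda$ and these classes depend only on the pair, since $\Lambda$ is the second homology of the fibration over $D^2$ modulo its radical.

\begin{theorem}\label{thm:torus}
A compatible pair of type $(1,0)$ has a symplectic realization if and only if there is a homomorphism $\chi:\Lambda\to\R/\Z$ such that $\chi(\ell_i)=0$ whenever $\epsilon_i=1$, and $\chi(\ell_i)\neq0$ whenever $\epsilon_i=\pm2$.
\end{theorem}

\section{Uniqueness of bifibration structures}\label{sec:unique}

In this section we prove Theorem~\ref{thm:class}(2).
We assume $(g,b)\neq(1,0)$, so (F1) applies to $\Sigma$.

\subsection{Deformations along the folds}

For a fold $p$, put $V_p=\Ker dF_p$ and $N_p=\Ker d\rho_{F(p)}$.
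Choose tubular neighborhoods of the surface of folds and of its immersed image, sending each $V_p$ into a fiber of $\rho\circ F$ and each $N_p$ into a fiber of $\rho$.
Then $F$ is given by a family of germs $f_p:(V_p,0)\to(N_p,0)$, each equal to $xy$ in suitable charts.

Let $Q_p$ be the quadratic part of $f_p$.
The charts give complex structures on $V_p$ and $N_p$ for which $Q_p$ is a non-degenerate complex quadratic form.
These structures depend only on $Q_p$.
Indeed, for $\lambda\in N_p^*$ the determinant of the real form $\lambda\circ Q_p$ is proportional to $|\lambda|^4$, which determines the structure on $N_p$.
The structure $J$ on $V_p$ is then determined by $\operatorname{Re}Q_p(Jv,v')=-\operatorname{Im}Q_p(v,v')$.

\begin{lemma}\label{lem:germ}
Let $f^s_p:(V_p,0)\to(N_p,0)$, $s\in[0,1]$, be a smooth family of germs with $f^0=f$, independent of $s$ outside a compact set $C$ of folds.
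Suppose that each $f_p^s$ equals $xy$ in charts that can locally be chosen smoothly in $(s,p)$.
Then $F$ has a deformation with these germs, supported in an arbitrarily small neighborhood of $C$.
It does not change $\Crit F$ or the restriction of $F$ to $\Crit F$.
\end{lemma}

\begin{proof}
Choose norms on $V$ and $N$.
There are constants $c,c',\delta>0$ such that, for $p\in C$ and $|v|\le\delta$, we have $|\Pa_sf_p^s(v)|\le c'|v|^2$ and both singular values of $(df_p^s)_v$ are at least $c|v|$.
Take $\varrho:[0,\infty)\to[0,1]$ equal to $1$ near $0$, vanishing near $[\delta,\infty)$, and with $|t\varrho'(t)|\le c/(2c')$.
Such a function exists because $dt/t$ is not integrable at $0$.
Replace $f_p(v)$ by $f_p^{s\varrho(|v|)}(v)$.
Differentiating the cut-off changes the derivative in $v$ by at most $c|v|/2$.
So the derivative remains surjective for $v\neq0$, and no critical point is created.
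\end{proof}

We apply the lemma in two ways.

\begin{enumerate}
\item[(R)] \emph{Rescaling.}
For a compactly supported function $0\le\beta\le1$ on the folds, put $\sigma=1-s\beta(p)$ and $f_p^s(v)=\sigma^{-2}f_p(\sigma v)$.
If $\varphi,\psi$ are charts for $f_p$, then $\varphi(\sigma v)/\sigma$ and $\psi(\sigma^2w)/\sigma^2$ are charts for $f_p^s$, and they are smooth at $\sigma=0$.
Thus we can make $f_p=Q_p$ on any compact set of folds.
\item[(L)] \emph{Linear change.}
Compose $f_p$ with a compactly supported path of automorphisms of $N$ starting at the identity.
The complex structures on an oriented plane form a contractible space.
So we can prescribe the complex structure of $N$ on a compact set, making no change where it is already the prescribed one.
\end{enumerate}

\subsection{Diffeomorphisms preserving a vanishing cycle}

Let $A\subset\operatorname{Int}\Sigma$ be an annulus whose core $c$ does not bound a disk.
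Identify $A$ with $\{xy=\varepsilon,\ |x|^2+|y|^2\le\delta^2\}$.
The unitary maps preserving $xy$ form a group isomorphic to $O(2)$, which acts on $A$ and on a collar of it.
Let $\mathcal G$ be the group of diffeomorphisms of $\Sigma$ that are the identity near $\Pa\Sigma$ and agree with an element of $O(2)$ near $A$.

\begin{lemma}\label{lem:annulus}
The components of $\mathcal G$ are weakly contractible, and $\pi_0\mathcal G$ maps isomorphically onto the stabilizer of the isotopy class of $c$ in $\mathcal M_\Pa(\Sigma)$.
\end{lemma}

\begin{proof}
Put $\Sigma'=\overline{\Sigma\setminus A}$, and let $t_1,t_2$ be the twists along its two new boundary circles.
The restriction $\mathcal G\to O(2)$ is a fibration onto a union of components.
Its fiber is the group of diffeomorphisms of $\Sigma'$ that are the identity near the boundary.
The connecting map $\pi_1O(2)\to\mathcal M_\Pa(\Sigma')$ sends a generator to $t_1t_2^{-1}$.
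This element has infinite order, since $\Sigma'$ has no disk component and $\Sigma$ is not a closed torus.
The first claim now follows from (F1).

Surjectivity follows from uniqueness of tubular neighborhoods.
If an element of $\mathcal G$ is isotopic to the identity in $\Sigma$, it preserves the orientation of $c$, so we can move it within $\mathcal G$ to be the identity near $A$.
It then lies in the kernel of $\mathcal M_\Pa(\Sigma')\to\mathcal M_\Pa(\Sigma)$.
This kernel is generated by $t_1t_2^{-1}$ (see \cite[Theorem 3.18]{FM}; for boundary-parallel $c$ this is immediate), which is trivial in $\pi_0\mathcal G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}(2)}

Let $F$ and $F'$ realize the same marked pair.

\smallskip
\noindent\emph{Step 1: Standard charts.}
At each node, take a chart as in Definition~\ref{def:bif}(2) and use $w$ to define the tubular neighborhoods in $Z$.
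After (R) and (L), the map near the two folds is
\begin{equation}\label{eq:node}
(z,\ \pm z+xy)\qquad\text{or}\qquad(z,\ \pm\bar z+xy).
\end{equation}
We call these charts, and those of Definition~\ref{def:bif} at cusps and branch points, \emph{standard}.
Each model has a symmetry covering $w\mapsto-w$.
It is $(z,x,y)\mapsto(z,-x,\sqrt{-1}\,y)$ for a cusp and $z\mapsto-z$ for a branch point.
For a node, it interchanges the two folds and changes the sign of $y$.
So a standard chart of $Z$ remains standard when $w$ is replaced by $-w$.

\smallskip
\noindent\emph{Step 2: The critical value curves.}
We may assume that each $\gamma_i$ ends along the positive real $q$-axis.
Choose a diffeomorphism of $\PP^1$ matching the two Hurwitz systems and the standard coordinates $q$.
Lift it to a unitary automorphism of the ruled surface $Z$ that matches the two identifications of the reference disk near $\Pa D^2$.
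We may thus assume that all these data coincide.

For a non-special value $q$, consider the diffeomorphisms of $\rho^{-1}(q)$ that are the identity near $S$ and take the points of $D$ to those of $D'$.
The reference data single out a component of this space at $q_0$.
As the braid monodromies agree, this component is invariant under monodromy.
It therefore defines a bundle $\mathcal B$ over the non-special values, with weakly contractible fibers by (F1).

Let $q>0$ be small in the standard coordinate at a special value, and take $\psi\in\mathcal B_q$.
Up to isotopy, $\psi$ matches the vanishing arcs, which are straight segments in the standard charts.
Replacing $w$ by $-w$ for $F'$ if necessary, we may assume that it also matches their endpoints in the charts.
We can then isotope $\psi$ to be the identity, in the charts, on a disk $\{|w|\le\delta\}$ containing the segment.
Near the special value, the complements of these disks form trivial bundles of surfaces with marked points.
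So $\psi$ extends over a neighborhood of the special value, as the identity in the charts.

By (F2), these extensions glue to a diffeomorphism of $Z$.
From now on we assume that $D=D'$, and that $F$ and $F'$ have the same standard charts and reference data in $Z$.

\smallskip
\noindent\emph{Step 3: Regular fibers.}
The normal bundles of $\mathcal S_k$ and $\mathcal S'_k$ have the same Euler class.
Identify their tubular neighborhoods as disk bundles over $Z$, in agreement with the reference data at $r_0$.
For $r\in Z\setminus D$, consider the diffeomorphisms $\Sigma_r\to\Sigma'_r$ that extend this identification near the boundary.
The reference data single out a component at $r_0$.
It is invariant along loops in $D^2\setminus R$, because $\theta=\theta'$.

These loops generate $\pi_1(Z\setminus D)$.
Indeed, any loop can be pushed off the special fibers of $\rho$.
Off those fibers, $Z\setminus D$ is a fiber bundle with a section contained in $S$, and loops in $S$ are null-homotopic in $Z\setminus D$.
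We obtain a bundle $\mathcal J\to Z\setminus D$ whose fibers are weakly contractible spaces of diffeomorphisms.
It persists under the deformations of Lemma~\ref{lem:germ}.

Elements of $\mathcal J$ intertwine the monodromies, and a non-trivial Dehn twist determines its curve.
So they match corresponding vanishing cycles up to isotopy.
Since the markings agree, they also match the ordered pairs of vanishing cycles near each parallel node.

\smallskip
\noindent\emph{Step 4: Special points.}
Let $o$ be a special point.
Take $r$ on a vanishing arc near $o$, and take $\xi\in\mathcal J_r$.
Let $M\subset\Sigma_r$ be the part given by $|x|^2+|y|^2\le\delta^2$ in the standard charts over $o$, and define $M'$ likewise.
Thus $M$ is an annulus for a branch point, two annuli for a node, and a one-holed torus for a cusp.
It is a regular neighborhood of the vanishing cycles.

We can isotope $\xi$ so that $\xi(M)=M'$ and the vanishing cycles correspond.
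For a single curve this is clear.
For two non-isotopic curves in minimal position, it holds because such a pair is determined up to ambient isotopy by the isotopy classes of its members \cite[\S2.3]{FM}.
For a parallel node, it is exactly the agreement of the markings.

In the charts, $\xi$ is now a self-diffeomorphism of $M$ preserving each vanishing cycle.
Allow isotopies that move $\Pa M$.
On an annulus, $\xi$ is then isotopic to the identity or to $(x,y)\mapsto(y,x)$.
On the one-holed torus it acts on homology by $\pm1$, so it is isotopic to the identity or to $y\mapsto-y$.
These symmetries preserve the local models, so we absorb them into the charts of $X'$.
After a further isotopy, $\xi$ is the identity in the charts near $M$.

Over a small ball $B_o$ about $o$, the rest of each total space is a bundle of surfaces with boundary, and the two bundles have been identified near their boundaries.
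As $B_o$ is contractible, $\xi$ extends to a diffeomorphism $\Phi_o:F^{-1}(B_o)\to F'^{-1}(B_o)$ over $B_o$.
It is a section of $\mathcal J$ over $B_o\setminus D$, because that set is connected.

\smallskip
\noindent\emph{Step 5: Folds.}
Remove from each branch of $D$ through each special point $o$ a small open disk inside $B_o$.
This leaves a compact surface $D_1$, which we identify with a set of folds of both $F$ and $F'$.
We shrink the balls when necessary, keeping a collar of $\Pa D_1$ inside them.

Use one tubular neighborhood of $D$ for both maps.
For $V$ and $V'$, choose tubular neighborhoods and norms that correspond under the maps $\Phi_o$.
Apply (R) to $F$ and $F'$ with the same cut-off functions.
Then both maps are quadratic along $D_1$, and each $\Phi_o$ still commutes with them.
The two complex structures on $N$ agree over the balls, so by (L) we can make them agree on all of $D_1$.

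Fix a Hermitian metric on $N$.
Choose Hermitian metrics on $V$ and $V'$, corresponding under $\Phi_o$, such that $Q$ and $Q'$ are $xy$ in local unitary frames.
This is possible because it amounts to reducing the structure group $O(2,\C)$ to $O(2)$.
Let $\nu_p\subset Z$ be the normal disk at $p\in D_1$, of radius much smaller than $\delta^2$.
Let $\mathcal I_p$ be the space of diffeomorphisms $F^{-1}(\nu_p)\to F'^{-1}(\nu_p)$ over $\nu_p$ with the following properties:
\begin{itemize}
\item near $\{v\in V_p\mid |v|\le\delta\}$, they are given by a unitary map taking $Q_p$ to $Q'_p$;
\item they are the fixed identification near the sections;
\item they lie in $\mathcal J$ over $\nu_p\setminus\{p\}$.
\end{itemize}
Outside $\{|v|<\delta\}$, both sides are bundles over the disk $\nu_p$.
Hence restriction to one regular fiber is a weak homotopy equivalence from $\mathcal I_p$ to the space of those $\xi\in\mathcal J_r$ that lie in $O(2)$ near the vanishing annulus.
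By Step 3 and Lemma~\ref{lem:annulus}, this space is non-empty and weakly contractible.

The $\mathcal I_p$ form a bundle over $D_1$, and the $\Phi_o$ give a section near $\Pa D_1$.
By (F2) this section extends over $D_1$.
We now have an isomorphism over a neighborhood of $D$, which is a section of $\mathcal J$ off $D$.
By (F2) again, it extends over $Z$.
Thus $F$ and $F'$ are isomorphic after deformation. \qed

\begin{remark}
Deformations cannot be dropped from the statement.
The two folds over a node induce two complex structures on $\Ker d\rho$.
Whether they agree is an isomorphism invariant, and (L) can change it.
Bolsinov and Izosimov \cite{BI} studied the same phenomenon for fibers with several focus-focus points.
\end{remark}

\section{Construction of bifibrations from marked pairs}\label{sec:exist}

\begin{proposition}\label{prop:flop}
Suppose $(g,b)\neq(1,0)$, and let $i$ be a parallel node of $F$.
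After a deformation of $F$, there is a bifibration $F':X'\to Z$ with $X\setminus E_i\cong X'\setminus E_i'$ over $Z$.
It realizes the same pair, with the marking reversed at $i$ only.
\end{proposition}

\begin{proof}
Put the node in the form \eqref{eq:node}.
Let $t_1,t_2$ be the functions $w\mp q$ if $\epsilon_i=2$, and $w\mp\bar q$ if $\epsilon_i=-2$.
They are coordinates on $Z$, with the opposite orientation in the second case.
The two folds are $t_1=x_1y_1$ and $t_2=x_2y_2$, and we may assume that $E_i$ contains the $y_1$-axis and the $x_2$-axis.
Consider the small resolution
\[
Y=\{(u,v,t_1,t_2,\zeta)\in\C^4\times\PP^1\mid t_1=u\zeta,\ v=t_2\zeta\}
\]
of $\{uv=t_1t_2\}$.
It has the same two folds, with $(x_1,y_1)=(u,\zeta)$ and $(x_2,y_2)=(1/\zeta,v)$.
In both $X$ and $Y$, the two fold charts are joined by a bundle of annuli over a ball.
The identification of the charts extends over these bundles.
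So a neighborhood of $E_i$ is isomorphic, over $Z$, to a neighborhood of the exceptional curve of $Y$.

Replace $Y$ by the other small resolution, obtained by interchanging $t_1$ and $t_2$.
This gives a bifibration $F'$ that agrees with $F$ away from $E_i$.
In a regular fiber of $Y$, the vanishing cycle of $t_1$ is $\{|u|=|t_1|^{1/2}\}$ and that of $t_2$ is $\{|v|=|t_2|^{1/2}\}$.
The former is therefore nearer to the end where $|u|$ is large.
Interchanging $t_1$ and $t_2$ reverses this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(1)]
By Theorem~\ref{thm:hayano} and Proposition~\ref{prop:flop}, it suffices to find one realization of a pair of type $(0,2)$.
Such a pair has no cusps, and $a_1+a_2=d$.
Its braid relation is also compatible with the representation in $\mathcal M_\Pa(\Sigma_0^3)$ that sends every meridian to $t_{\delta_1}$.
So Theorem~\ref{thm:hayano} provides a curve $D\subset Z$ with this braid monodromy.

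Let $\mathcal L$ be the complex line bundle of degree $1$ on the fibers of $\rho$ and degree $0$ on $S$.
The Thom construction gives a line bundle with a section $f$ whose zero set is $D$.
We take $f$ transverse and positive along the smooth part of $D$, equal to $q-w^2$ near branch points, and equal to $t_1t_2$ near nodes.
Comparing degrees shows that this bundle is $\mathcal L^d$.
In the family of conics
\[
\{xy=fz^2\}\subset\PP(\mathcal L^{a_1}\oplus\mathcal L^{a_2}\oplus\C),
\]
replace the singular point over each node by a small resolution.
The result is a bifibration with critical value curve $D$.
Its sections $\{y=z=0\}$ and $\{x=z=0\}$ have normal bundles $\mathcal L^{-a_1}$ and $\mathcal L^{-a_2}$.
Each meridian acts by the twist along the core of the annulus, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(3)]
After moving the base point, two Hurwitz systems differ by elementary moves of the paths.
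These induce the second kind of move on marked pairs.
Changing the identifications with $D^2$ and $\Sigma$ induces the first kind.
So the marked pairs realized by a given bifibration form exactly one Hurwitz class.
Reference data can be carried along isomorphisms and deformations, so this class is an invariant of equivalence.
The resulting map is surjective by (1) and injective by (2).
\end{proof}

\section{Symplectic structures on Lefschetz bifibrations}\label{sec:symp}

\subsection{A cohomological criterion}

In this subsection $(g,b)$ is arbitrary.
Let $\mathcal P$ be the closure, in the Grassmann bundle of oriented $2$-planes in $TX$, of the set of planes $\Ker dF$ at regular points.
In each local model, the planes of $\mathcal P$ at a critical point are exactly the complex lines in $\Ker dF=\{dz=0\}$.
An \emph{irreducible component} is the closure of a connected component of $F^{-1}(r)\setminus\Crit F$, for some $r\in Z$.

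The existence statement in the next proposition is essentially in \cite{G} and \cite[Theorem 5.1]{H}.
We include a proof because we need the dependence on choices.

\begin{proposition}\label{prop:TG}
A bifibration is symplectic if and only if some $c\in H^2(X;\R)$ is positive on every irreducible component.
In that case $X$ has a canonical deformation class of symplectic forms, which is preserved by equivalences.
\end{proposition}

\begin{proof}
Necessity is clear.
Given $c$, we first construct a closed form $\eta$ that is positive on $\mathcal P$.

Fix $r\in Z$.
In the charts at the critical points over $r$, take the standard primitive of the K\"ahler form.
Cut it off to a form $\lambda$ that is unchanged on a union $U$ of smaller open balls.
Choose a non-negative $2$-form $\alpha$ on $F^{-1}(r)$ that vanishes near the critical points, is positive outside $U$, and has the same integral as $c$ on each component.
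Extend $\alpha$ to nearby fibers by a local trivialization of $F$ away from the critical points.
For small $\varepsilon>0$, the closed form $\eta_r=\alpha+\varepsilon\,d\lambda$ is positive on $\mathcal P$ over a neighborhood of $r$.

Let $\eta_0$ represent $c$.
It has the same periods as $\eta_r$ on $F^{-1}(r)$, so $\eta_r=\eta_0+d\beta_r$ over a smaller neighborhood.
Take a finite partition of unity $\{\varrho_r\}$ on $Z$ subordinate to these neighborhoods, and put
\[
\eta=\eta_0+d\sum_r(\varrho_r\circ F)\beta_r.
\]
Since $dF$ vanishes on every plane of $\mathcal P$, the form $\eta$ agrees there with $\sum(\varrho_r\circ F)\eta_r$.
Hence it is positive on $\mathcal P$.

Let $\omega_1$ be a closed form on $Z$ that is positive on the fibers of $\rho$, and let $\omega_0$ be an area form on $\PP^1$.
For large $\kappa$, the form $\omega_Z=\omega_1+\kappa\rho^*\omega_0$ is symplectic and positive on the image of $dF$ at every critical point.
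Indeed, $\rho^*\omega_0$ is positive on that image except at branch points, where it vanishes and $\omega_1$ is positive.
Now
\[
(\eta+tF^*\omega_Z)^3=\eta^3+3t\,\eta^2\wedge F^*\omega_Z+3t^2\,\eta\wedge F^*\omega_Z^2.
\]
The last term is non-negative, and positive at regular points.
The middle term is positive along $\Crit F$, because $\eta$ tames the complex structure of $\Ker dF$ there.
By compactness, $\eta+tF^*\omega_Z$ is symplectic for all large $t$.
It is positive on the fibers.

The choices of $\eta$, $\omega_1$ and $\omega_0$ form a convex set, and $\kappa$ and then $t$ can be chosen uniformly on any segment in it.
So the deformation class is well defined, and it is invariant under isomorphisms.
Along a deformation of $F$, the classes of the irreducible components are constant, so $c$ persists.
All the positivity conditions above are open in the parameter.
The deformation class is therefore locally constant, and hence constant.
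\end{proof}

\begin{lemma}\label{lem:H2}
The kernel of $H_2(W;\Z)\to H_2(X;\Z)$ is generated by the vanishing spheres of $\rho\circ F$.
\end{lemma}

\begin{proof}
Let $X_0$ be the preimage of a disk in $\PP^1$ containing $q_0$ and all the special values.
It is obtained from $D^2\times W$ by attaching $3$-handles along the vanishing spheres.
So it suffices to show that $H_2(X_0)\to H_2(X)$ is injective, or equivalently that
\[
H_3(X)\longrightarrow H_3(X,X_0)\cong H_1(W)
\]
is onto.
If $g=0$ or $(g,b)=(1,0)$, then $H_1(W)=0$ (for the torus, see \cite{Mo}).
Otherwise the surface bundle $F^{-1}(S)\to S$ is trivial, because it has genus at least two, or has genus one and a section.
The group $H_1(W)$ is generated by loops $\gamma$ in a fiber of $F$, and the $3$-cycle $S\times\gamma$ maps to $[\gamma]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symp}}

As $\Crit F$ has codimension $4$, there is a unique class $K\in H^2(X;\Z)$ whose restriction to $X\setminus\Crit F$ is minus the Euler class of $\Ker dF$.
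Put $c_0=K+2\sum_k\operatorname{PD}[\mathcal S_k]$.
We claim that $c_0$ vanishes on the spheres $E_i$, $i\in P$, and is at least $1$ on every other irreducible component $\Gamma$.

A cuspidal fiber is irreducible and homologous to a regular fiber, so we may assume that $\Gamma$ contains no cusp.
Then $\Gamma$ corresponds to a piece $\Sigma_\Gamma$ of $\Sigma$ cut along at most two disjoint vanishing cycles.
Let $h$ be the genus of this piece.
Let $\nu$ be the number of its boundary circles coming from vanishing cycles, and $s$ the number coming from $\Pa\Sigma$.
Near a critical point, the vector field $x\Pa_x-y\Pa_y$ trivializes $\Ker dF$ off $\Crit F$, and it has a simple zero on each branch.
Hence $K(\Gamma)=2h-2+\nu$, and
\[
c_0(\Gamma)=s-e(\Sigma_\Gamma),
\]
where $e$ is the Euler characteristic.
The piece is not a sphere, a disk, or a closed torus.
So this number is positive unless $\Sigma_\Gamma$ is an annulus with $s=0$.
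Such an annulus is bounded by two different vanishing cycles, since $\Sigma$ is not a closed torus.
Then $\Gamma=E_i$ for some $i\in P$, and the claim follows.

The irreducible components represent finitely many homology classes.
So if $u\in H^2(X;\R)$ is positive on all the $E_i$, then $u+tc_0$ is positive on all components for large $t$.
By Lemma~\ref{lem:H2}, $\mathcal H$ embeds in $H_2(X;\R)$, with $\ell_i$ mapping to $[E_i]$.
Proposition~\ref{prop:TG} now shows that $F$ is symplectic if and only if some $u\in\mathcal H^*$ is positive on every $\ell_i$.
By separation of convex sets, this holds exactly when $0$ is not in the convex hull of the $\ell_i$.
The statement about the deformation class follows from Proposition~\ref{prop:TG} and Theorem~\ref{thm:class}(2).
This proves (1).

The space $\mathcal H$ does not depend on the marking, and reversing the marking at $i$ replaces $\ell_i$ by $-\ell_i$.
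By Theorem~\ref{thm:class}(1), all markings are realized.
So the symplectic markings are exactly the sign patterns of $(u(\ell_i))_{i\in P}$, for $u$ lying on none of the hyperplanes.
Such a $u$ exists if and only if no $\ell_i$ is zero.
This proves (2). \qed

\subsection{Proof of Theorem~\ref{thm:torus}}

Here $W$ is a simply connected elliptic surface with a section \cite{Mo}, so $\Lambda$ is unimodular.
Each fiber over a node is a union of two spheres of square $-2$ in the corresponding fiber of $\rho\circ F$.
All other fibers of $F$ are irreducible.
For $\epsilon_i=1$, let $\tilde\ell_i\in H_2(W)$ be the vanishing sphere.
For $\epsilon_i=\pm2$, let it be one of the two components, transported along $\gamma_i$.
In both cases $\tilde\ell_i$ lifts $\pm\ell_i$.

By Proposition~\ref{prop:TG} and Lemma~\ref{lem:H2}, $F$ is symplectic if and only if there is $u:H_2(W)\to\R$ with
\begin{equation}\label{eq:u}
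u([\Sigma])=1,\qquad u(\tilde\ell_i)=0\ \ (\epsilon_i=1),\qquad 0<u(\tilde\ell_i)<1\ \ (\epsilon_i=\pm2).
\end{equation}
Reducing $u$ modulo $\Z$ proves that the condition in the theorem is necessary.

For the converse we reglue a given realization.
Let $\mathcal K$ be the group of diffeomorphisms of $W$ that preserve each fiber, are the identity near the singular fibers, and are isotopic to the identity on each regular fiber.
It is normal in the automorphism group of the Lefschetz fibration $W\to\PP^1$.

\begin{lemma}\label{lem:transl}
There is a surjective homomorphism $\sigma:\mathcal K\to\Lambda$ such that $\phi_*x=x+(\sigma(\phi)\cdot x)[\Sigma]$ for all $x\in[\Sigma]^\perp$.
If $\sigma(\phi)=0$, then $\phi$ is isotopic to the identity through diffeomorphisms preserving each fiber.
\end{lemma}

\begin{proof}
Let $W^*\to U=\PP^1\setminus R$ be the union of the regular fibers, and $\mathbb H$ the local system of their first homology groups.
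The identity component of the diffeomorphism group of the torus retracts onto the translations \cite{EE}.
Therefore
\[
\pi_0\mathcal K\cong H^1_c(U;\mathbb H)\cong H_1(U;\mathbb H)\cong H_2(W^*)/\Z[\Sigma].
\]
Here a $1$-cycle with coefficients in $\mathbb H$ corresponds to the translation that goes once around the coefficient circle as one crosses the cycle.
It also corresponds to the $2$-cycle swept out by these circles.

Consider the exact sequence of the pair $(W,W^*)$, whose relative homology is dual to the cohomology of the singular fibers.
It shows that $H_2(W^*)\to H_2(W)$ has image $[\Sigma]^\perp$.
It also shows that the kernel is generated by the tori swept out by the vanishing cycles over small circles around the points of $R$.
This defines a surjection $\sigma$ onto $\Lambda$.

Represent $\phi$ and $x$ by transverse $1$-cycles.
At each crossing, $\phi$ adds to $x$ the fiber class times the intersection number of the two coefficient circles.
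This gives the formula, after fixing the sign of $\sigma$.

Finally, the circle action $(e^{\sqrt{-1}t}x,e^{-\sqrt{-1}t}y)$ at a critical point extends over the complementary bundle of annuli.
This gives a fiberwise action $\mathsf R_t$ near the singular fiber.
The generator of the kernel at that fiber is $\mathsf R_{2\pi\beta}$, where $\beta$ is a bump function on the base equal to $1$ near the critical value.
The maps $\mathsf R_{2\pi s\beta}$ give the required isotopy.
\end{proof}

Suppose that $\chi$ is given, and take any realization $F$ from Theorem~\ref{thm:hayano}.
Lift $\chi$ to a homomorphism $u:H_2(W)\to\R$ with $u([\Sigma])=1$.
Each $\ell_i$ has square $-2$, so it is primitive in the unimodular lattice $\Lambda$.
By Lemma~\ref{lem:transl}, there are $\phi_i\in\mathcal K$ with
\[
(\phi_i)_*\tilde\ell_i=\tilde\ell_i-\lfloor u(\tilde\ell_i)\rfloor[\Sigma].
\]
These new classes satisfy \eqref{eq:u}.
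For cusps, let $\phi_i$ be the identity.

Over the non-special values, $F$ is a locally trivial family of Lefschetz fibrations.
To see this, patch the $F$-related vector fields given by the fold charts with a partition of unity on $Z$.
So the monodromy around $\gamma_i$ is an automorphism $T_i$ of $W\to\PP^1$.

Let $\Delta$ be a disk neighborhood of $\bigcup\gamma_i$.
The part of $X$ over $\Delta$ is built by attaching the parts over the $\gamma_i$ to a neighborhood of $W$.
Attach the $i$th part by $\phi_i$ instead of the identity.
This changes neither $D$ nor $\theta$.
It replaces $\tilde\ell_i$ by $(\phi_i)_*\tilde\ell_i$, and $T_i$ by $\phi_iT_i\phi_i^{-1}$.
Since $\mathcal K$ is normal, the old monodromy $T$ along $\Pa\Delta$ is replaced by $\phi\circ T$ for some $\phi\in\mathcal K$.

The map $T$ acts trivially on $H_2(W)$, and so do the monodromies around nodes and cusps.
The new monodromies around branch points are reflections in classes on which $u$ vanishes.
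Hence $u\circ\phi_*=u$.
Lemma~\ref{lem:transl} now gives $\sigma(\phi)\cdot x=0$ for all $x\in\Lambda$, so $\sigma(\phi)=0$ and $\phi$ is fiberwise isotopic to the identity.
The old and new boundaries are thus isomorphic over $\rho^{-1}(\Pa\Delta)$, and we can glue back the original part over $\PP^1\setminus\Delta$.
The resulting bifibration realizes the pair and satisfies \eqref{eq:u}. \qed

\section{Cup products and examples}\label{sec:ex}

\subsection{Dependence on the marking}

Let $X$ and $X'$ be as in Proposition~\ref{prop:flop}.
Since $E_i$ and $E_i'$ have codimension $4$, we can identify $H^2(X)$ with $H^2(X')$.
The almost complex structures of \cite[Theorem 5.1]{H} have $c_1(X)=F^*c_1(Z)-K$, and we take this as the definition of $c_1$ for all bifibrations.

\begin{proposition}\label{prop:cube}
For $\alpha\in H^2(X)$,
\[
\langle\alpha^3,[X']\rangle=\langle\alpha^3,[X]\rangle-\operatorname{sgn}(\epsilon_i)\,\langle\alpha,[E_i]\rangle^3.
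\]
In particular, for $(g,b)\neq(1,0)$, the number $c_1^3$ depends only on the compatible pair.
\end{proposition}

\begin{proof}
For $\epsilon_i=2$ this is the usual formula for a flop.
Blowing up $E_i$ or $E_i'$ gives the same manifold, with exceptional divisor $G=\PP^1\times\PP^1$ and normal bundle $\mathcal O(-1,-1)$.
Put $k=\langle\alpha,[E_i]\rangle$.
Denote the pull-back from $X$ again by $\alpha$; then the pull-back from $X'$ is $\alpha+kG$.
Since $\alpha^2G=0$, $\alpha G^2=-k$ and $G^3=2$, its cube is $\alpha^3-k^3$.

For $\epsilon_i=-2$, the local model has the opposite orientation, while $E_i$ keeps its orientation.
So the correction changes sign.
The last statement follows from Theorem~\ref{thm:class}(2), because $c_1$ vanishes on $E_i$.
\end{proof}

\subsection{Pairs from nodal plane curves}

Let $D\subset\PP^2$ be a nodal algebraic curve of degree $d$, with irreducible components $D_1,\dots,D_r$.
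Blow up a generic point to regard $D$ as a curve in $Z=\mathbb F_1$.
Let $\theta$ send every meridian to $t_{\delta_1}\in\mathcal M_\Pa(\Sigma_0^3)$.
Together with the braid monodromy of $D$, this is a compatible pair in which every node is parallel.

\begin{proposition}\label{prop:nodal}
This pair has a symplectic realization if and only if every $D_j$ is non-singular.
In that case exactly $r!$ of its markings are symplectic.
\end{proposition}

\begin{proof}
The manifold $W$ is $\PP^1\times\PP^1$ blown up at $d$ points of a section, with exceptional classes $e_1,\dots,e_d$.
An arc joining the $k$th and $l$th points of $R$ has matching class $\pm(e_k-e_l)$.
The transpositions given by the branch points generate a group whose orbits in $R$ are the sets $R\cap D_j$.
So in $\mathcal H$, the $e_k$ descend to independent classes $\bar e_1,\dots,\bar e_r$, one for each component.
A node joining $D_j$ to $D_k$ has class $\pm(\bar e_j-\bar e_k)$, which is zero exactly when $j=k$.
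Any two components meet.
So in the non-singular case the arrangement consists of all the hyperplanes $u(\bar e_j)=u(\bar e_k)$, and it has $r!$ chambers.
Now apply Theorem~\ref{thm:symp}.
\end{proof}

Thus an irreducible nodal cubic gives a pair with no symplectic realization.
Three lines give eight markings, of which six are symplectic.
The other two order the lines cyclically, as in Hironaka's twisted blow-up \cite[Appendix B]{Ha}.

\begin{theorem}\label{thm:ring}
There are two holomorphic Lefschetz bifibrations on smooth projective threefolds that realize the same compatible pair, and whose total spaces have non-isomorphic integral cohomology rings.
\end{theorem}

\begin{proof}
Let $D_1$ be a line and $D_2$ a smooth conic transverse to it.
Obtain $X$ from $Z\times\PP^1$ by blowing up $D_1\times\{0\}$ and then the proper transform of $D_2\times\{0\}$.
Obtain $X'$ by blowing up in the opposite order.
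Take as sections the proper transforms of $Z\times\{0\}$, $Z\times\{1\}$ and $Z\times\{\infty\}$.
The blow-up charts show that both projections to $Z$ are Lefschetz bifibrations.
They are isomorphic away from the two nodes, so they realize the same pair.

Both second cohomology groups have a basis $h,s,f,G_1,G_2$.
Here $h$ and $s$ are the pull-backs of a line and of $S$, the class $f$ is that of $Z\times\{1\}$, and $G_j$ is the exceptional divisor over $D_j$.
The blow-up formulas give
\[
(\alpha h+\beta s+\gamma f+xG_1+yG_2)^3=3\gamma(\alpha^2-\beta^2)-3\alpha(x^2+2y^2)+p(x,y),
\]
where
\[
p=-x^3-6xy^2-2y^3\ \text{ for }X,\qquad p=x^3-6x^2y-4y^3\ \text{ for }X'.
\]
The difference is $2(x-y)^3$, in agreement with Proposition~\ref{prop:cube}.

A real class has square zero exactly when the gradient of this cubic vanishes at it.
This requires $\alpha^2=\beta^2$, $\beta\gamma=0$ and $2\alpha\gamma=x^2+2y^2$.
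So these classes are the multiples of $f$, $h+s$ and $h-s$.
Multiplication by $f$ has rank $2$ on $H^2$, while multiplication by $h\pm s$ has rank $4$.
A ring isomorphism must therefore preserve $\pm f$ and its annihilator $\langle f,G_1,G_2\rangle$ in $H^2$.

On the quotient of this annihilator by $\Z f$, the cubic form is $p$.
So a ring isomorphism would identify the two binary cubics up to sign and the action of $GL_2(\Z)$.
This is impossible, since their discriminants are $-972$ and $-3888$.
\end{proof}

Problem 6.11 of \cite{H} asks for $c_1^3$, or more generally the triple cup product, in terms of the monodromies.
Theorem~\ref{thm:ring} shows that the monodromies alone do not determine the triple cup product.
For $(g,b)\neq(1,0)$, Theorem~\ref{thm:class} shows that the marked pair does.

\begin{thebibliography}{99}

\bibitem{A} D.~Auroux, Symplectic maps to projective spaces and symplectic invariants, \emph{Turkish J. Math.} 25 (2001), 1--42.

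\bibitem{AK} D.~Auroux and L.~Katzarkov, Branched coverings of $\mathbb{CP}^2$ and invariants of symplectic 4-manifolds, \emph{Invent. Math.} 142 (2000), 631--673.

\bibitem{BI} A.~Bolsinov and A.~Izosimov, Smooth invariants of focus-focus singularities and obstructions to product decomposition, arXiv:1706.07456.

\bibitem{DG} I.~Dolgachev and M.~Gross, Elliptic threefolds I: Ogg--Shafarevich theory, \emph{J. Algebraic Geom.} 3 (1994), 39--80.

\bibitem{EE} C.~J.~Earle and J.~Eells, A fibre bundle description of Teichm\"uller theory, \emph{J. Differential Geom.} 3 (1969), 19--43.

\bibitem{ES} C.~J.~Earle and A.~Schatz, Teichm\"uller theory for surfaces with boundary, \emph{J. Differential Geom.} 4 (1970), 169--185.

\bibitem{FL} B.~Farb and E.~Looijenga, The smooth Mordell--Weil group and mapping class groups of rational elliptic surfaces, preprint, 2024.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

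\bibitem{G} R.~E.~Gompf, Toward a topological characterization of symplectic manifolds, \emph{J. Symplectic Geom.} 2 (2004), 177--206.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, American Mathematical Society, 1999.

\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{H} K.~Hayano, Combinatorial construction of symplectic 6-manifolds via bifibration structures, arXiv:2501.04282.

\bibitem{Kas} A.~Kas, On the handlebody decomposition associated to a Lefschetz fibration, \emph{Pacific J. Math.} 89 (1980), 89--104.

\bibitem{KK} V.~Kharlamov and Vik.~S.~Kulikov, On braid monodromy factorizations, \emph{Izv. Math.} 67 (2003), 499--534.

\bibitem{Mat} Y.~Matsumoto, Lefschetz fibrations of genus two---a topological approach, in \emph{Topology and Teichm\"uller spaces}, World Scientific, 1996, 123--148.

\bibitem{Mo} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

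\bibitem{Sm} S.~Smale, Diffeomorphisms of the 2-sphere, \emph{Proc. Amer. Math. Soc.} 10 (1959), 621--626.

\bibitem{STY} I.~Smith, R.~P.~Thomas and S.-T.~Yau, Symplectic conifold transitions, \emph{J. Differential Geom.} 62 (2002), 209--242.

\end{thebibliography}

\end{document}
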